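\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cur}{Cur}

\begin{document}
\title{FUNCTIONAL AND LOCAL LIMIT THEOREMS FOR INHOMOGENEOUS
RANDOM WALKS WITH BOUNDED JUMPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\small Abstract}
We show that every uniformly irreducible Markov chain on $\Z$ with bounded jumps coincides with a canonical birth-and-death process, up to a bounded error in space and an error of order $\sqrt n$ in time. No assumption is made on drift, recurrence, reversibility or stationarity of the environment. If the chain is uniformly aperiodic and has zero speed, the two laws at time $n$ merge in total variation. We deduce a necessary and sufficient condition for convergence to any given regular diffusion on $\R$, in particular to skew Brownian motion. The proof combines a Skorokhod embedding in the harmonic coordinate of the chain with a clock built from the harmonic coordinate of the reversed chain.

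\medskip
\noindent Keywords and phrases: inhomogeneous random walk, oscillating random walk, birth-and-death process, invariance principle, local limit theorem, skew Brownian motion

\section{Model and setting}
\subsection{Introduction}

Attach to each site $x\in\Z$ a probability measure $\mu_x$ on $\Z$, and let $X=(X_n)_{n\ge0}$ be the Markov chain with transition kernel
\[
P(x,y)=\mu_x(y-x).
\]
When $\mu_x$ depends only on the sign of $x$, this is the oscillating random walk of \textsc{Kemperman} \cite{Kem}. \textsc{Peign\'e} and \textsc{Vo} \cite{PV} proved that, in the centered case, it converges after rescaling to a skew Brownian motion. Perturbations on a finite set are treated in \cite{HS,PP}, and local limit theorems in \cite{PPV,EPW}. In all these models the chain is an ordinary random walk on each of two half lines.

For a general family $(\mu_x)$, the nearest-neighbour case is well understood. The chain then has a scale function and a speed measure, its continuous-time version is a time-changed Brownian motion, and its scaling limits follow from the theorem of \textsc{Stone} \cite{St}. With jumps of length two, the chain may skip sites and is in general not reversible, so this description is lost. The various regimes have been studied one at a time, mostly in random environments and through products of matrices: see \cite{Key,BG1} for recurrence, \cite{BG2} for Sinai's regime and \cite{Br,DG1,DG2} for other limit theorems. The closest work to ours is that of \textsc{Dolgopyat} and \textsc{Goldsheid} \cite{DG3}. They consider a fixed environment with bounded potential, so that the walk is recurrent and diffusive. Under averaging conditions on a harmonic function and on the invariant measure, they obtain central and local limit theorems, and skew Brownian limits.

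Here we reduce the general case to the nearest-neighbour one, in all regimes at once. We fix integers $r,\ell\ge1$ and a real $\kappa>0$, and always assume the following.

\medskip
\noindent{\bf H1} {\it $P(x,y)=0$ whenever $|x-y|>r$.}

\noindent{\bf H2} {\it $\max_{1\le k\le \ell}P^k(x,y)\ge\kappa$ whenever $|x-y|=1$.}

\medskip
\noindent Local statements at a fixed time require the aperiodic form of {\bf H2}.

\medskip
\noindent{\bf H3} {\it $P^\ell(x,y)\ge\kappa$ and $P^{\ell+1}(x,y)\ge\kappa$ whenever $|x-y|\le1$.}

\medskip
Uniformly elliptic walks on a strip $\Z\times\{1,\dots,d\}$ satisfy {\bf H1} and {\bf H2} once the sites are listed in lexicographic order. The constants $c,C,K$ below depend only on $r,\ell,\kappa$.

The approximating process is built from two solutions of the stationary equation. The \emph{current} of a signed measure $\rho$ through the edge $(z,z+1)$ is
\[
\Cur_\rho(z)=\sum_{x\le z<y}\bigl(\rho(x)P(x,y)-\rho(y)P(y,x)\bigr).
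\]
It is constant in $z$ if and only if $\rho P=\rho$. We write $\nabla u(x)=u(x+1)-u(x)$.

\begin{prop}\label{prop:def}
There is a positive measure $\pi$ on $\Z$, unique up to a factor, with $\Cur_\pi\equiv0$. There is a function $s$, unique up to an additive constant, such that $\Cur_{\pi s}\equiv-1$ and $\pi\nabla s$ is bounded. Moreover $s(y)>s(x)$ whenever $y\ge x+K$.
\end{prop}

Thus $\Sigma=s(\Z)$ is a locally finite subset of the open interval $I=(\inf s,\sup s)$. Set
\[
m=\sum_{z\in\Z}\pi(z)\,\delta_{s(z)}.
\]
Let $\widetilde Y$ be the birth-and-death process on $\Sigma$ which jumps from $b$ to each of its two neighbours $b'$ at rate $1/(m(\{b\})|b'-b|)$. The \emph{birth-and-death process associated with $P$} is
\[
Y_t=s^{-1}(\widetilde Y_t)\in\Z .
\]
If a fibre of $s$ contains several sites, one of them is drawn proportionally to $\pi$ at each visit. When $s$ is increasing, $Y$ is a nearest-neighbour process on $\Z$. In general, this holds after reordering, and possibly merging, sites at distance less than $K$.

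If $X_0=x$, we start $Y$ from an explicit law carried by a bounded neighbourhood of $x$, given in subsection \ref{sec:coupling}. We denote by $Q_t(x,\cdot)$ the resulting law of $Y_t$. For $r=1$, the process $Y$ is the continuous-time version of $X$.

\subsection{Main results}

\begin{theo}\label{thA}
Assume {\bf H1} and {\bf H2}. For every $x\in\Z$, one can construct on a single probability space the chain $X$ started at $x$, the process $Y$, which does not explode, and random times $0=T_0\le T_1\le\cdots$ such that
\begin{enumerate}[(i)]
\item $|X_k-Y_t|\le C$ for all $k\ge0$ and $t\in[T_k,T_{k+1}]$;
\item $\displaystyle\PP\Bigl[\max_{k\le n}|T_k-k|\ge u\Bigr]\le C\exp\bigl(-c\min(u^2/n,\,u)\bigr)$ for all $n\ge1$ and $u\ge0$.
\end{enumerate}
\end{theo}

The approximation also holds at the level of individual sites. Put
\[
R_n(x)=1+\E_x\Bigl[\max_{k\le n}|X_k-x|\Bigr].
\]

\begin{theo}\label{thB}
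Assume {\bf H1} and {\bf H2}, and let $x\in\Z$ and $n,w\ge1$ be integers. Then
\begin{equation}\label{eq:B1}
\sum_{y\in\Z}\Bigl|\frac1w\sum_{k=n}^{n+w-1}P^k(x,y)-\frac1w\int_n^{n+w}Q_t(x,y)\,dt\Bigr|\le C\Bigl(\frac{n+w}{w^2}\Bigr)^{1/4}.
\end{equation}
If {\bf H3} holds, then
\begin{equation}\label{eq:B2}
\sum_{y\in\Z}\bigl|P^n(x,y)-Q_n(x,y)\bigr|\le C\Bigl(\frac{R_{2n}(x)}{n}\Bigr)^{1/4}.
\end{equation}
In particular, the left side of \eqref{eq:B2} tends to $0$ as soon as $X_n/n\to0$ almost surely.
\end{theo}

Finally, we identify the domain of attraction of each diffusion. Let $Z$ be a regular non-explosive diffusion on $\R$, started at $0$. Let $S$ and $M$ be its scale function and speed measure, normalized so that $S(0)=0$ and the generator is $\frac d{dM}\frac d{dS}$. Let $g$ be the continuous density of $Z_1$ with respect to $M$.

\begin{theo}\label{thC}
Let $P_n$, $n\ge1$, be kernels satisfying {\bf H1} and {\bf H2} with the same $r,\ell,\kappa$. Let $\pi_n,s_n$ be given by Proposition \ref{prop:def}, let $X^{(n)}$ be the corresponding chain started at $0$, and let $b_n\to+\infty$. Then $(X^{(n)}_{[nt]}/b_n)_{t\ge0}$ converges weakly to $Z$ if and only if there exist $\alpha_n>0$ such that
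\begin{equation}\label{eq:C}
\frac{s_n([b_nu])-s_n(0)}{\alpha_n}\longrightarrow S(u)\quad(u\in\R),\qquad
\frac{\alpha_n}{n}\sum_{y\in\Z}\pi_n(y)\,\delta_{y/b_n}\longrightarrow M\quad\text{vaguely}.
\end{equation}
In this case, if the kernels satisfy {\bf H3}, then for every $A>0$,
\begin{equation}\label{eq:Cloc}
\sum_{|y|\le Ab_n}\Bigl|\PP[X^{(n)}_n=y]-\frac{\alpha_n}n\,\pi_n(y)\,g(y/b_n)\Bigr|\longrightarrow0 .
\end{equation}
\end{theo}

We add some comments on special cases and on the scope of these results.

$\bullet$ Let $Z$ be a skew Brownian motion with parameter $\gamma\in(0,1)$, multiplied by $\sigma_+$ when positive and by $\sigma_-$ when negative. Put $\gamma_+=\gamma$ and $\gamma_-=1-\gamma$. For a single chain, Theorem \ref{thC} says that $X_{[nt]}/\sqrt n$ converges to $Z$ if and only if, for some slowly varying function $\lambda$,
\[
\sum_{y=0}^{x}\pi(\pm y)\sim\frac{2\gamma_\pm}{\sigma_\pm}\,x\,\lambda(x)
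\quad\text{and}\quad
|s(\pm x)|\sim\frac{x}{\gamma_\pm\sigma_\pm\lambda(x)}\qquad(x\to+\infty).
\]
Centered chains, including oscillating walks, are discussed in subsection \ref{sec:centered}.

$\bullet$ The estimates are uniform in the environment. They therefore apply to every realization of a uniformly elliptic random environment, whatever its law. In particular, \eqref{eq:B2} covers both Sinai's regime and the transient regimes with zero speed.

$\bullet$ Take a lazy homogeneous nearest-neighbour walk with drift $v\ne0$. The variances of $X_n$ and $Y_n$ differ by $v^2n$. Hence the order $\sqrt n$ in Theorem \ref{thA} cannot be lowered, and the last assertion of Theorem \ref{thB} fails without the zero speed condition. We do not claim that the exponents $1/4$ are optimal.

$\bullet$ The papers \cite{PV,PP,PPV,EPW} allow unbounded jumps for their models. We do not treat unbounded jumps.

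\subsection{Notations}

We write $a\preceq b$, or $a=O(b)$, when $|a|\le Cb$. We set $\Delta=P-\mathrm{Id}$ and call $u$ \emph{harmonic} at $x$ if $\Delta u(x)=0$. The supremum norm is $\|\cdot\|$. We put $W(x)=[x-r,x+r]\cap\Z$ and
\[
\osc_xu=\max_{W(x)}u-\min_{W(x)}u .
\]
For functions on $I$, first derivatives are taken on the right and second derivatives are measures.

\medskip
{\it Section 2 constructs $\pi$ and two harmonic coordinates: $h$ for the chain and $s$ for the reversed chain. Section 3 contains the main step, which is to relate these coordinates and to solve a Poisson equation with a bounded corrector. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections 4, 5 and 6.}

\section{Auxiliary results on harmonic functions}
\subsection{The measure $\pi$ and the flux}

For large $N$, consider the chain on $[-N,N]$ which follows $P$, except that steps leaving on the right are redirected to $N-r\ell$ and steps leaving on the left to $-N+r\ell$. Hypothesis {\bf H2} still holds at the sites $|x|\le N-r\ell$, and $0$ is accessible from every site. Hence there is a stationary measure $\pi_N$ with $\pi_N(0)=1$, and $\pi_N(x\pm1)\ge\kappa\pi_N(x)$ for $|x|\le N-r\ell$. A stationary measure on a finite interval has zero current. A subsequential limit $\pi$ therefore satisfies $\Cur_\pi\equiv0$ and
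\begin{equation}\label{eq:harnack}
\kappa\le\pi(x+1)/\pi(x)\le\kappa^{-1}.
\end{equation}
We use \eqref{eq:harnack} without further mention. The reversed kernel $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$ satisfies {\bf H1} and {\bf H2}, with $\kappa^2$ in place of $\kappa$, and $\pi$ has zero current for it. Objects attached to $P^*$ carry a star.

The \emph{flux} of a function $u$ is
\[
Ju(z)=\sum_{x,y}\pi(x)P(x,y)\,(\1_{y>z}-\1_{x>z})\,u(y).
\]
It depends only on the values of $u$ on $W(z)$, and $J1=\Cur_\pi=0$. Together with the invariance of $\pi$, this gives
\begin{equation}\label{eq:flux}
Ju(z)\preceq\pi(z)\osc_zu,\qquad Ju(z)-Ju(z-1)=\pi(z)\Delta u(z).
\end{equation}
Thus $u$ is harmonic on $\Z$ if and only if its flux is constant. Note also that $J^*u=-\Cur_{\pi u}$.

\subsection{Level crossings and a Liouville property}

Given $u$ and $a\in\R$, we call a site $x$ \emph{low} if $u<a$ on $W(x)$, \emph{high} if $u>a$ on $W(x)$, and \emph{mixed} otherwise. Wherever $u$ is harmonic, $\Delta(u-a)^+=\Delta(a-u)^+\ge0$. These quantities are differences of one-dimensional potentials, as in \textsc{Chacon} and \textsc{Walsh} \cite{CW}. Put $K_0=r+2r^2\ell$.

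\begin{lem}\label{lem:cross}
If $u$ is harmonic on $[x-K_0,x+K_0]$ and $x$ is mixed for the level $a$, then
\[
\pi(x)\osc_xu\preceq\sum_{|y-x|\le K_0}\pi(y)\,\Delta(u-a)^+(y).
\]
\end{lem}

\begin{proof}
Let $z$ and $z'$ be a minimum point and a maximum point of $u$ in $W(x)$, so that $u(z)\le a\le u(z')$. By {\bf H2}, $P^k(z,z')\ge\kappa^{2r}$ for some $k\le2r\ell$. The function $v=(u-a)^+$ vanishes at $z$, hence
\[
\kappa^{2r}(u(z')-a)\le P^kv(z)=\sum_{i<k}P^i\Delta v(z)\le k\sum_{|y-x|\le K_0}\Delta v(y).
\]
Starting from $z'$ and using $(a-u)^+$, we bound $a-u(z)$ in the same way.
\end{proof}

Suppose that $Ju\equiv j$, and set $\Phi_a=J(u-a)^+$. By \eqref{eq:flux} and Lemma \ref{lem:cross}, this function has the following properties.
\begin{enumerate}[({$\Phi$}1)]
\item $\Phi_a$ is nondecreasing, and $\Phi_a(x)\preceq\pi(x)\osc_xu$.
\item $\Phi_a=0$ at low sites and $\Phi_a=j$ at high sites.
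\item $\Phi_a(x+K_0)-\Phi_a(x-K_0-1)\ge c\,\pi(x)\osc_xu$ at mixed sites.
\end{enumerate}

\begin{lem}\label{lem:liouville}
Let $Ju\equiv0$. Then $u$ is constant in each of the following cases:

\centerline{(a) $\nabla u$ is bounded;\qquad (b) $u>0$;\qquad (c) $\pi\nabla u$ is bounded.}
\end{lem}

\begin{proof}
Suppose $u(x_0)\ne u(x_0+1)$, and take $a$ between these two values. The function $\Phi_a$ is nondecreasing and nonconstant, and it vanishes at the sites which are not mixed. So there are $\varepsilon>0$ and a half line $H$ on which $|\Phi_a|\ge\varepsilon$, and every site of $H$ is mixed.

In case (c), $\Phi_a$ is bounded by ($\Phi$1). But ($\Phi$1) also gives $\pi(x)\osc_xu\ge c\varepsilon$ on $H$, and then $\Phi_a$ is unbounded by ($\Phi$3). This is a contradiction.

In cases (a) and (b), $u$ is bounded on $H$ because its sites are mixed. For (b) we use the inequality $u(x)\ge\kappa u(x\pm1)$, valid for positive harmonic functions. Let $\beta$ be the upper limit of $|u-a|$ at the infinite end of $H$. For $x\in H$, there are a site $z$ with $u(z)\le a$ and $k\le r\ell$ with $P^k(x,z)\ge\kappa^r$. The same holds with $u(z)\ge a$. Since $u=P^ku$, we get $\beta\le(1-\kappa^r)\beta$, so $\beta=0$. Thus every $a$ in a nontrivial interval is the limit of $u$ at $+\infty$ or at $-\infty$, which is impossible.
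\end{proof}

\subsection{The harmonic coordinate}

\begin{prop}\label{prop:h}
There is a function $h$ such that $Jh\equiv1$ and
\begin{equation}\label{eq:h}
\nabla h(x)\preceq1/\pi(x),\qquad h(y)-h(x)\ge c/\pi(x)\quad\text{for }y\ge x+K.
\end{equation}
For each $a\in(\inf h,\sup h)$, the measure $\pi\,\Delta(h-a)^+$ is a probability. It is carried by $[x-K,x+K]$ for any site $x$ which is mixed for the level $a$.
\end{prop}

\begin{proof}
Let $f_N(x)$ be the probability that the chain started at $x$ enters $[N,+\infty)$ before $(-\infty,-N]$. Its flux has a constant value $j_N$ on $[-N,N-1]$. Evaluating it at both ends, we find
\[
j_N=\sum_{x\le-N<y}\pi(x)P(x,y)f_N(y)=\sum_{y<N\le x}\pi(x)P(x,y)(1-f_N(y)).
\]
By irreducibility, $j_N>0$. Let $a\in[0,1]$ and $v=(f_N-a)^+$. The same evaluation gives $Jv(-N)\ge0$ and
\[
Jv(N-1)=\sum_{y<N\le x}\pi(x)P(x,y)(1-a-v(y))\le j_N.
\]
Hence $\sum_{|y|<N}\pi(y)\Delta v(y)\le j_N$. Lemma \ref{lem:cross}, with $a=f_N(x)$, yields $\pi(x)\osc_xf_N\preceq j_N$ for $|x|<N-K_0$. A subsequential limit $h$ of $(f_N-f_N(0))/j_N$ satisfies $Jh\equiv1$ and $\nabla h\preceq1/\pi$.

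By \eqref{eq:flux}, we now have $c\le\pi(x)\osc_xh\le C$ for all $x$. Fix $a\in(\inf h,\sup h)$, so that at least one site is mixed. By ($\Phi$1) and ($\Phi$3), at most $C$ sites are mixed. By ($\Phi$2) and monotonicity, $0\le\Phi_a\le1$.

Let $x$ be mixed. By ($\Phi$3), $\Phi_a>0$ on $[x+K_0,+\infty)$, so this half line has no low site. It thus contains a high site $y_0\le x+C$. Then $\Phi_a=1$ on $[y_0,+\infty)$, and by ($\Phi$3) no site beyond $y_0+K_0$ is mixed. The argument on the left is symmetric. So, for a constant $K_1$, all sites $y\ge x+K_1$ are high and all sites $y\le x-K_1$ are low. Since $\pi\Delta(h-a)^+$ is the increment of $\Phi_a$, the assertions on this measure follow.

The last two paragraphs apply to any level for which $x$ is mixed. Taking $a=\max_{W(x)}h$ and then $a=\min_{W(x)}h$, we obtain $h(y)-h(y')\ge\osc_xh\ge c/\pi(x)$ whenever $y'\le x-K_1$ and $y\ge x+K_1$. This proves \eqref{eq:h}.
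\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
Let $s=h^*$ be the function given by Proposition \ref{prop:h} for $P^*$. Then $\Cur_{\pi s}=-J^*s\equiv-1$, and $s$ satisfies \eqref{eq:h}. Both uniqueness statements follow from Lemma \ref{lem:liouville} for $P^*$. Apply case (b) to the ratio of two positive measures with zero current, and case (c) to the difference of two candidates for $s$.
\end{proof}

\section{The two coordinates and the Poisson equation}

Both coordinates are needed. The process $h(X_n)$ is a martingale, so it can be embedded in a Brownian motion. However, placing the mass $\pi(z)$ at $h(z)$ would give the wrong clock: for a homogeneous walk with drift, it produces the speed of $P^*$ instead of that of $P$.

\subsection{An averaging operator}

For $a\in I$ and functions $u,f$ on $\Z$, set
\[
\nu_a(y)=\pi(y)\,\Delta^*(s-a)^+(y),\qquad
\Lambda u(a)=\sum_y\nu_a(y)u(y),\qquad
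m_f=\sum_z\pi(z)f(z)\,\delta_{s(z)}.
\]
By Proposition \ref{prop:h}, each $\nu_a$ is a probability, and $\nu_{s(z)}$ is carried by $[z-K,z+K]$. The operator $\Lambda$ turns $\Delta$ into a second derivative.

\begin{lem}\label{lem:Lambda}
For any $u$, the function $\Lambda u$ is continuous and piecewise affine on $I$, with
\begin{equation}\label{eq:Lambda}
(\Lambda u)'(a)=\sum_z\nabla\1_{\{s>a\}}(z)\,Ju(z),\qquad(\Lambda u)''=m_{\Delta u}.
\end{equation}
\end{lem}

\begin{proof}
We have $\nu_a(y)=\sum_x\pi(x)P(x,y)\bigl[(s(x)-a)^+-(s(y)-a)^+\bigr]$. For $a$ in a compact subset of $I$, this vanishes outside a fixed finite set of sites $y$. Therefore
\[
(\Lambda u)'(a)=\sum_{x,y}\pi(x)P(x,y)\,u(y)\,\bigl(\1_{s(y)>a}-\1_{s(x)>a}\bigr),
\]
and the sum is finite. Since
\[
\1_{s(y)>a}-\1_{s(x)>a}=\sum_z\nabla\1_{\{s>a\}}(z)\,(\1_{y>z}-\1_{x>z}),
\]
the first formula follows. Differentiating once more gives $m_{Pu}-m_u$, because $\pi P=\pi$.
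\end{proof}

In particular $(\Lambda h)'\equiv1$. \emph{From now on we choose the additive constant in $h$ so that}
\begin{equation}\label{eq:norm}
\Lambda h(a)=a\qquad(a\in I).
\end{equation}
Then $s(z)$ is an average of the values of $h$ on $[z-K,z+K]$. By \eqref{eq:h}, after enlarging $K$,
\begin{equation}\label{eq:order}
s(x)-h(x)\preceq1/\pi(x),\qquad\min(h(y),s(y))>\max(h(x),s(x))\quad\text{for }y\ge x+K.
\end{equation}
So $h(x)\in I$, and $s$ crosses the level $h(x)$ within distance $K$ of $x$. We enlarge $K$ a last time, so that $K\ge r$ and both $\nu_{h(x)}$ and $\nu_{s(x)}$ are carried by $[x-K,x+K]$.

For any fixed $K'$, let $I_x$ be the convex hull of the points $h(y),s(y)$ with $|y-x|\le K'$. By \eqref{eq:h} and \eqref{eq:order},
\begin{equation}\label{eq:local}
I_x\subset I,\qquad|I_x|\preceq1/\pi(x),\qquad m(I_x)\preceq\pi(x).
\end{equation}
We take $K'=2K$.

\subsection{A Taylor formula}

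The next lemma is proved by compactness, in the spirit of \textsc{Avellaneda} and \textsc{Lin} \cite{AL}.

\begin{lem}\label{lem:taylor}
For any bounded function $u$ and $|y-x|\le K$,
\[
u(y)=u(x)+Ju(x)\,(h(y)-h(x))+O(\|\Delta u\|).
\]
Consequently,
\begin{equation}\label{eq:taylor}
\Lambda u(h(x))-u(x)\preceq\|\Delta u\|,\qquad
\Lambda u(s(x))-u(x)\preceq\|\Delta u\|+\frac{|Ju(x)|}{\pi(x)}.
\end{equation}
\end{lem}

\begin{proof}
Define $U$ by $U(0)=0$ and $\nabla U=\nabla u-Ju\,\nabla h$. The function $\nabla U$ is bounded. By \eqref{eq:flux} and \eqref{eq:h},
\begin{equation}\label{eq:U}
\nabla U(z)=\nabla\bigl(u-Ju(x)h\bigr)(z)+O(\|\Delta u\|)\qquad(|z-x|\le K).
\end{equation}
The flux of $u-Ju(x)h$ vanishes at $x$. Hence $JU(x)\preceq\pi(x)\|\Delta u\|$ for all $x$.

We claim that $\|\nabla U\|\preceq\|\Delta u\|$. If not, there are kernels $P_i$ satisfying {\bf H1} and {\bf H2}, and bounded functions $u_i$, with $\|\nabla U_i\|=1$ and $\|\Delta_iu_i\|\to0$. After translating and normalizing, we may assume $|\nabla U_i(0)|\ge1/2$ and $\pi_i(0)=1$. Along a subsequence, $(P_i,\pi_i,U_i)$ converges pointwise. The limit kernel satisfies {\bf H1} and {\bf H2}, and the limit measure is positive with zero current. The limit function is nonconstant, with bounded gradient and zero flux. This contradicts Lemma \ref{lem:liouville}(a).

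The claim and \eqref{eq:U} give the expansion. Integrating it against $\nu_{h(x)}$ and $\nu_{s(x)}$, and using \eqref{eq:norm} and \eqref{eq:order}, we obtain \eqref{eq:taylor}.
\end{proof}

\subsection{A bounded corrector}

\begin{prop}\label{prop:poisson}
Let $F$ be a convex function on $I$ with $F''=m$. There is a function $\varphi$ on $\Z$ such that
\[
\Delta(F\circ h+\varphi)\equiv1\qquad\text{and}\qquad\|\varphi\|\le C.
\]
\end{prop}

\begin{proof}
Let $f=\1_{[-N,N]}$. Choose $F_N$ with $F_N''=m_f$ and with the same value and derivative as $F$ at $s(0)$. On any compact subset of $I$, we have $F_N=F$ for large $N$. Put $v=F_N\circ h$. By \eqref{eq:local}, for $a\in\{h(x),s(x)\}$ and $|y-x|\le2K$,
\[
v(y)=F_N(a)+F_N'(a)(h(y)-a)+O(1),
\]
and the error term is zero when $|x|$ is large. Recall that $\Delta h=0$, $Jh=1$ and $\Lambda h(a)=a$. For the same values of $a$, and for $|z-x|\le K$, we get
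\begin{equation}\label{eq:three}
\Delta v(x)=O(1),\qquad\Lambda v(a)-F_N(a)=O(1),\qquad Jv(z)-F_N'(a)=O(\pi(x)).
\end{equation}
These three quantities vanish when $|x|$ is large.

For $\lambda>0$, let
\[
\psi=\sum_{k\ge0}(1+\lambda)^{-k-1}P^k(\Delta v-f).
\]
Then $\Delta(v+\psi)=f+\lambda\psi$, and $\lambda\|\psi\|+\|\Delta\psi\|\le C$. Moreover $\psi$ tends to $0$ at infinity, by {\bf H1}. Consider
\[
G=\Lambda(v+\psi)-F_N .
\]
By Lemma \ref{lem:Lambda}, $G''=\lambda m_\psi$. Also, $G(s(z))\to0$ as $|z|\to\infty$.

Suppose that $\sup G>0$. The supremum is attained at some $b\in\Sigma$, where $G'(b-)\ge0\ge G'(b)$ and
\[
G'(b)-G'(b-)=\lambda\sum_{z:\,s(z)=b}\pi(z)\psi(z).
\]
Hence there is a site $x$ with $s(x)=b$ and $\psi(x)\le0$. Since $\lambda\|\psi\|\le C$, we also have $G'(b)\preceq\pi(x)$.

The function $\nabla\1_{\{s>b\}}$ has sum $1$ and is supported in $[x-K,x+K]$. So \eqref{eq:Lambda}, \eqref{eq:three} and \eqref{eq:flux} give $G'(b)=J\psi(x)+O(\pi(x))$. It follows that $J\psi(x)\preceq\pi(x)$. By \eqref{eq:taylor} and \eqref{eq:three},
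\[
G(b)=\psi(x)+O(1)\le C .
\]
A negative infimum is treated in the same way, so $|G|\le C$ on $I$. Using \eqref{eq:taylor} and \eqref{eq:three} again, we get $\psi(x)=G(h(x))+O(1)$ for every $x$. Thus $\|\psi\|\le C$, uniformly in $N$ and $\lambda$. Any pointwise limit point $\varphi$ of $\psi$, as $N\to\infty$ and $\lambda\to0$, has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thA}}
\subsection{Construction of the coupling}\label{sec:coupling}

Let $B$ be a Brownian motion started at $h(x)$, considered up to its exit from $I$. We normalize its local times $L^a_t$ so that $(B_t-a)^+-L_t^a$ is a martingale. Put
\[
A_t=\int L^a_t\,m(da),\qquad A^{-1}(t)=\inf\{t':A_{t'}>t\}.
\]
It is classical \cite{IM,St} that $\widetilde Y_t=B_{A^{-1}(t)}$ is the minimal birth-and-death process on $\Sigma$ with the rates of subsection 1.1. It starts at the first point of $\Sigma$ visited by $B$. In other words, \emph{$\widetilde Y_0$ has mean $h(x)$ and is carried by the nearest points of $\Sigma$ on either side of $h(x)$.} This is the initial law which defines $Q_t(x,\cdot)$. We obtain $Y$ from $\widetilde Y$ by independent choices in the fibres of $s$.

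We embed $X$ by the method of \textsc{Skorokhod} \cite{Sk}. Under $\PP_y$, the law of $h(X_1)$ has finite support and mean $h(y)$. It is therefore a mixture of laws with mean $h(y)$, each carried by at most two points. Set $\tau_0=0$ and $X_0=x$. Given $X_k=y$ and $B_{\tau_k}=h(y)$, draw a component of this mixture, and let $\tau_{k+1}$ be the first time $t\geq\tau_k$ at which $B$ lies in its support. Then draw $X_{k+1}$ from $P(y,\cdot)$ conditioned on $h(X_{k+1})=B_{\tau_{k+1}}$. Each draw uses a new uniform variable independent of $B$.

Let $\mathcal G_k$ be generated by $B$ up to time $\tau_k$ and by the draws of the first $k$ steps. With respect to $(\mathcal G_k)$, the process $X$ is a Markov chain with kernel $P$. We set
\[
T_k=A_{\tau_k}.
\]
On $[\tau_k,\tau_{k+1}]$, the path of $B$ stays in $I_{X_k}$. Hence $\widetilde Y_t\in I_{X_k}$ for $T_k\le t<T_{k+1}$. Moreover $\widetilde Y_{T_k}$ is the first point of $\Sigma$ visited from time $\tau_k$ on, so it lies between $s(X_k-K)$ and $s(X_k+K)$. Assertion (i) now follows from \eqref{eq:order}.

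\subsection{Control of the clock}

Let $B$ start anywhere in $I_y$. The mean value of $A$ at the exit time from $I_y$ is at most $|I_y|\,m(I_y)$, which is bounded by \eqref{eq:local}. By Markov's inequality and the Markov property,
\[
\PP[T_{k+1}-T_k>t\mid\mathcal G_k]\le Ce^{-ct}.
\]
By the It\^o--Tanaka formula, $F(B_t)-A_t$ is a local martingale. Optional stopping and Proposition \ref{prop:poisson} give
\[
\E[T_{k+1}-T_k\mid\mathcal G_k]=\Delta(F\circ h)(X_k)=1-\Delta\varphi(X_k).
\]
Thus $N_k=T_k-k+\varphi(X_k)-\varphi(x)$ is a martingale whose increments have uniformly exponential conditional tails. It follows that
\[
\E\bigl[e^{\theta(N_{k+1}-N_k)}\mid\mathcal G_k\bigr]\le e^{C\theta^2}\qquad(|\theta|\le c).
\]
Doob's inequality yields $\PP[\max_{k\le n}|N_k|\ge u]\le2e^{Cn\theta^2-\theta u}$ for $0\le\theta\le c$. We optimize in $\theta$ and use $\|\varphi\|\le C$ to obtain (ii). In particular $T_k\to\infty$ almost surely, so $Y$ does not explode.\qed

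\section{Proof of Theorem \ref{thB}}

We fix $x$ and write $Q_t=Q_t(x,\cdot)$. For a function $u$ on $\Z$, set
\[
\bar u(z)=\Lambda u(s(z)),\qquad\omega_z(u)=\max_{|y-z|\le K}|u(y)-u(z)|.
\]
Both $|\bar u(z)-u(z)|$ and $|\Delta u(z)|$ are at most $\omega_z(u)$.

\subsection{Comparison of the time averages}

\begin{lem}\label{lem:forward}
For any bounded function $u$ and $t\ge0$,
\begin{equation}\label{eq:forward}
Q_t\bar u-Q_0\bar u=\int_0^tQ_{t'}\Delta u\,dt'.
\end{equation}
If $k\geq 0$ is an integer with $|t-k|\le1$, then
\begin{equation}\label{eq:slow}
P^ku(x)-Q_t\bar u\preceq\sqrt{k+1}\,\|\Delta u\|.
\end{equation}
\end{lem}

\begin{proof}
For $b\in\Sigma$, let $\eta(b)$ be the $\pi$-average of $\Delta u$ over the fibre $s^{-1}(b)$. By Lemma \ref{lem:Lambda} and the It\^o--Tanaka formula,
\[
\Lambda u(B_t)-\int_0^t\eta(B_{t'})\,dA_{t'}
\]
is a local martingale. It is bounded by $\|u\|+\|\Delta u\|A_t$, so we may stop it at $A^{-1}(t)$ or at $\tau_k$. The first choice gives \eqref{eq:forward}. Comparing the two choices, we get
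\[
\bigl|\E[\Lambda u(h(X_k))]-Q_t\bar u\bigr|\le\|\Delta u\|\,\E|T_k-t|.
\]
Then \eqref{eq:slow} follows from \eqref{eq:taylor} and Theorem \ref{thA}(ii).
\end{proof}

\begin{proof}[Proof of \eqref{eq:B1}]
Let $\rho$ and $\rho'$ be the averages of $P^k(x,\cdot)$ and of $Q_t$ which appear in \eqref{eq:B1}. We may assume that $\varepsilon=((n+w)/w^2)^{1/4}\le1$. For bounded $v$, both $|\rho\Delta v|$ and $|\rho'\Delta v|$ are at most $2\|v\|/w$; the second bound comes from \eqref{eq:forward}.

Let $\|f\|\le1$, $j=\lceil\varepsilon w\rceil$ and $u=j^{-1}\sum_{i<j}P^if$. Then $\|\Delta u\|\le2/j$. The preceding remark and \eqref{eq:slow} give
\[
|\rho(f-u)|+|\rho'(f-u)|\preceq\frac jw\preceq\varepsilon,\qquad
\rho u-\rho'\bar u\preceq\frac{\sqrt{n+w}}j\le\varepsilon.
\]
By {\bf H2},
\[
\omega_z(u)^2\preceq\sum_{k\le K\ell}\sum_yP^k(z,y)(u(y)-u(z))^2
=\sum_{k\le K\ell}\bigl[P^k(u^2)-u^2-2u(P^ku-u)\bigr](z).
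\]
The $\rho'$-integral of the right side is $O(1/w+1/j)$. Since $\varepsilon\ge w^{-1/4}$, we get $\rho'(u-\bar u)\preceq j^{-1/2}\le\varepsilon$. Altogether $\rho f-\rho'f\preceq\varepsilon$.
\end{proof}

\subsection{Fisher information of the birth-and-death process}

To remove the time average, we show that $Q_t$ varies slowly in $t$ when the chain moves slowly.

\begin{lem}\label{lem:fisher}
For each $y$, the function $t\mapsto Q_t(y)$ is smooth and positive on $(0,+\infty)$. For $1\le n_0\le n$,
\[
\Theta:=\int_{n_0}^n\sum_y\frac{(\partial_tQ_t(y))^2}{Q_t(y)}\,dt\preceq\frac{R_{2n}(x)}{n_0}.
\]
\end{lem}

\begin{proof}
Let $b$ be a possible value of $\widetilde Y_0$. Let $b'\in\Sigma$ lie $d=d(b,b')$ steps away, and put $q(t)=\PP_b[\widetilde Y_t=b']$. The function $q$ is the convolution of $t\mapsto\PP_{b'}[\widetilde Y_t=b']$ with the $d$ densities, possibly defective, of the successive passage times to the next point on the way from $b$ to $b'$.

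Each of these $d+1$ functions is a multiple of a diagonal transition probability of a reversible process, possibly killed. By the spectral theorem, each is a mixture of decreasing exponentials, a fact familiar from \textsc{Keilson} \cite{Kei}. The convolution of $e^{-\lambda_0t},\dots,e^{-\lambda_dt}$ equals $t^d$ times an integral of $e^{-t\sum\theta_i\lambda_i}$ over the simplex. Hence $q(t)/t^d$ is a nonzero mixture of exponentials. In particular it is smooth, positive and log-convex. So $(\log q)''\ge-d/t^2$, that is,
\[
\frac{(q')^2}{q}\le q''+\frac{d}{t^2}\,q .
\]

Multiply by a smooth function $\chi$ with $0\le\chi\le1$ and compact support in $(n_0,n)$. Integrate, move the two derivatives onto $\chi$, and sum over $b'$. Since $\sum_{b'}q=1$, the first term on the right contributes $\int\chi''=0$. Now let $\chi$ increase to $1$. The expression $(q')^2/q$ is convex and homogeneous of degree one in $(q,q')$. We may therefore average over $b$ and split the fibres of $s$, which gives
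\[
\Theta\le\frac1{n_0}\sup_{t\le n}\E\bigl[d(\widetilde Y_0,\widetilde Y_t)\bigr].
\]

Let $k_*=\max\{k:T_k\le n\}$. By \eqref{eq:order} and Theorem \ref{thA}(i), for $t\le n$,
\[
d(\widetilde Y_0,\widetilde Y_t)\le C+\max_{k\le2n}|X_k-x|+r(k_*-2n)^+.
\]
Finally, $\E[(k_*-2n)^+]=\sum_{k>2n}\PP[T_k\le n]\le C$ by Theorem \ref{thA}(ii).
\end{proof}

\subsection{A stability estimate}

We now assume {\bf H3}, and regard $(Q_k)$ as an approximate solution of the forward equation of $X$. The argument resembles the relative entropy method of \textsc{Yau} \cite{Yau}.

\begin{lem}\label{lem:stab}
Let $1\le n_0<n$ be integers such that $\Theta\le1$. Let $\|f\|\le1$ and $v_k=P^{n-k}f$. Then
\[
\mathcal E:=\sum_{k=n_0}^{n-1}\sum_zQ_k(z)\,\omega_z(v_{k+1})^2\preceq1,
\qquad
Q_nf-Q_kv_k\preceq\sqrt\Theta\quad(n_0\le k\le n).
\]
\end{lem}

\begin{proof}
For $n_0\le k<n$, set
\[
d_k(z)=\int_k^{k+1}|\partial_tQ_t(z)|\,dt,\qquad
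i_k(z)=\int_k^{k+1}\frac{(\partial_tQ_t(z))^2}{Q_t(z)}\,dt.
\]
We have $|Q_t-Q_k|\le d_k$ for $t\in[k,k+1]$. The Cauchy--Schwarz inequality gives $d_k^2\le i_k(Q_k+d_k)$, whence
\begin{equation}\label{eq:dk}
d_k\le\sqrt{i_kQ_k}+i_k.
\end{equation}
By \eqref{eq:forward}, for bounded $u$,
\begin{equation}\label{eq:step}
Q_k\Delta u=(Q_{k+1}-Q_k)\bar u-\int_k^{k+1}(Q_t-Q_k)\Delta u\,dt.
\end{equation}
Subtracting this from $(Q_{k+1}-Q_k)u$, we obtain
\begin{equation}\label{eq:resid}
|Q_{k+1}u-Q_kPu|\le2\sum_zd_k(z)\,\omega_z(u).
\end{equation}

\noindent$\bullet$ {\it Comparison of $Q$ at nearby points.}
Apply \eqref{eq:step} to $u=\sum_{j<\ell}P^j\1_{\{y\}}$. By {\bf H3},
\[
\kappa\,Q_k(y\pm1)\le Q_k(y)+C\sum_{|z-y|\le C}d_k(z).
\]
Let $\theta=\kappa/4$, and write $\widehat\rho(y)=\sum_z\theta^{|z-y|}\rho(z)$ for a measure $\rho$. In the sum $\widehat Q_k(y)$, bound each term with $z\ne y$ by means of the neighbour of $z$ closer to $y$. This gives
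\[
\widehat Q_k(y)\le Q_k(y)+\tfrac12\widehat Q_k(y)+C\,\widehat{d_k}(y).
\]
By \eqref{eq:dk}, $d_k\le\varepsilon Q_k+(1+\varepsilon^{-1})i_k$ for every $\varepsilon>0$. Taking $\varepsilon=1/(4C)$, we get $\widehat Q_k\preceq Q_k+\widehat{i_k}$. Inequality \eqref{eq:dk} also gives $Q_{k+1}\le2Q_k+2i_k$. Therefore, for $n_0+\ell\le k<n$, $0\le j<\ell$ and $|z-y|\le K+r\ell$,
\begin{equation}\label{eq:near}
Q_k(z)\preceq Q_{k-j}(y)+\sum_{j'=0}^{\ell}\widehat{i_{k-j'}}(y).
\end{equation}

\noindent$\bullet$ {\it Estimate of $\mathcal E$.}
Let $V_k=P(v_{k+1}^2)-v_k^2$, so that $0\le V_k\le1$. For $k\geq\ell$, the variance of $v_{k+1}$ under $P^\ell(y,\cdot)$ equals $\sum_{j<\ell}P^{\ell-1-j}V_{k-j}(y)$. By {\bf H3}, this variance is at least $\frac\kappa2(\nabla v_{k+1}(y))^2$. Hence
\[
\omega_z(v_{k+1})^2\preceq\sum_{j<\ell}\ \sum_{|y-z|\le K+r\ell}V_{k-j}(y).
\]
We bound the first $\ell$ terms of $\mathcal E$ by $4$ each, and use \eqref{eq:near} for the others. This yields
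\[
\mathcal E\preceq1+\Theta+\sum_{k=n_0}^{n-1}Q_kV_k .
\]
Put $D=\sum_{k=n_0}^{n-1}\sum_zd_k(z)\,\omega_z(v_{k+1})$. By \eqref{eq:dk}, $D\le\sqrt{\Theta\mathcal E}+2\Theta$. By \eqref{eq:resid},
\[
\sum_{k=n_0}^{n-1}Q_kV_k
=Q_n(v_n^2)-Q_{n_0}(v_{n_0}^2)+\sum_{k=n_0}^{n-1}(Q_kP-Q_{k+1})(v_{k+1}^2)\le1+4D.
\]
Since $\Theta\le1$, we find $\mathcal E\preceq1+\sqrt{\mathcal E}$. Thus $\mathcal E\preceq1$ and $D\preceq\sqrt\Theta$. Finally, by \eqref{eq:resid} again,
\[
|Q_nf-Q_kv_k|=\Bigl|\sum_{j=k}^{n-1}(Q_{j+1}-Q_jP)v_{j+1}\Bigr|\le2D.\qedhere
\]
\end{proof}

\subsection{Comparison at a fixed time}

We first recall a standard consequence of aperiodicity. By {\bf H3}, $P^\ell=\kappa\,\mathrm{Id}+(1-\kappa)P'$ for a Markov kernel $P'$. The binomial laws with parameters $(k,\kappa)$ and $(k+1,\kappa)$ are at total variation distance $O(k^{-1/2})$. Hence $\|P^{k\ell}(P^\ell f-f)\|\preceq k^{-1/2}\|f\|$, and the same holds with $\ell+1$ in place of $\ell$. Since $P^\ell\Delta=(P^{\ell+1}-\mathrm{Id})-(P^\ell-\mathrm{Id})$, we obtain
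\begin{equation}\label{eq:lazy}
\|\Delta P^kf\|\preceq k^{-1/2}\|f\|\qquad(k\ge1).
\end{equation}

Let $\varepsilon=(R_{2n}(x)/n)^{1/4}$, so that $\varepsilon\ge n^{-1/4}$, and let $n_0=\lceil\varepsilon^2n\rceil$. By Lemma \ref{lem:fisher}, $\Theta\preceq\varepsilon^2$. We may assume that $\varepsilon$ is so small that $\Theta\le1$ and $4n_0\le n$, since otherwise \eqref{eq:B2} is trivial.

Let $\|f\|\le1$. By Lemma \ref{lem:stab}, there is $k\in[n_0,2n_0)$ with $\sum_zQ_k(z)\omega_z(v_{k+1})^2\preceq1/n_0$. Then
\begin{align*}
Q_nf-Q_kv_k&\preceq\varepsilon&&\text{by Lemma \ref{lem:stab}},\\
Q_kv_k-Q_k\bar v_{k+1}&\preceq n_0^{-1/2}\le\varepsilon&&\text{by the choice of $k$, as $v_k=Pv_{k+1}$},\\
Q_k\bar v_{k+1}-P^{n-1}f(x)&\preceq\sqrt{n_0/n}\preceq\varepsilon&&\text{by \eqref{eq:slow} and \eqref{eq:lazy}},\\
P^{n-1}f(x)-P^nf(x)&\preceq n^{-1/2}\le\varepsilon&&\text{by \eqref{eq:lazy}}.
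\end{align*}
Adding these four estimates proves \eqref{eq:B2}. If $X_n/n\to0$ almost surely, then $R_{2n}(x)=o(n)$ by {\bf H1} and bounded convergence.\qed

\section{Proof of Theorem \ref{thC}}

Let $Y^{(n)}$ be associated with $P_n$. Since $Z$ is continuous, Theorem \ref{thA} shows that $X^{(n)}_{[nt]}/b_n$ converges to $Z$ if and only if $Y^{(n)}_{nt}/b_n$ does. The remaining steps are classical arguments on time-changed Brownian motions.

We normalize $s_n(0)=0$. Given $\alpha_n>0$, put $S_n(u)=s_n([b_nu])/\alpha_n$. The process $U^{(n)}_t=s_n(Y^{(n)}_{nt})/\alpha_n$ is the time change of a Brownian motion started at $a_n=h_n(0)/\alpha_n$, with speed measure
\[
m^{(n)}=\frac{\alpha_n}n\sum_y\pi_n(y)\,\delta_{s_n(y)/\alpha_n}.
\]
Likewise, $S(Z)$ is the time change with speed measure $m^{(\infty)}=M\circ S^{-1}$.

Suppose that $S_n\to S$ pointwise. By \eqref{eq:order}, the convergence is locally uniform and $a_n\to0$. Moreover, for large $n$, the preimages under $S_n$ of a given compact subset of $S(\R)$ stay in a bounded set. The second condition in \eqref{eq:C} is then equivalent to the vague convergence $m^{(n)}\to m^{(\infty)}$ on $S(\R)$.

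\subsection{Sufficiency}

This is the argument of \textsc{Stone} \cite{St}. Use the paths $a_n+B$, for a single Brownian motion $B$ started at $0$. Before the exit time of $B$ from $S(\R)$, its local times are continuous with compact support in $S(\R)$. So the additive functionals of $m^{(n)}$ converge locally uniformly to that of $m^{(\infty)}$. The latter is continuous and increases strictly to $+\infty$, because $Z$ does not explode. Hence their inverses converge, and $U^{(n)}\to S(Z)$ locally uniformly. Thus $Y^{(n)}_{nt}/b_n$ converges to $Z$.

\subsection{Necessity}

Assume that $Y^{(n)}_{nt}/b_n$ converges to $Z$, and fix $u<0<v$. Let $\zeta_n$ be the exit time of $t\mapsto s_n(Y^{(n)}_{nt})$ from $(s_n([b_nu]),s_n([b_nv]))$. By \eqref{eq:order}, for any small $\varepsilon>0$ and large $n$, it lies between the exit times of $Y^{(n)}_{nt}/b_n$ from $(u+\varepsilon,v-\varepsilon)$ and from $(u-\varepsilon,v+\varepsilon)$. A regular diffusion crosses a level as soon as it reaches it. So $\zeta_n$ and the side of exit converge in law, jointly with the process, to those of $Z$ for the interval $(u,v)$. The ratio of the two exit probabilities gives
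\[
\frac{s_n([b_nu])-h_n(0)}{s_n([b_nv])-h_n(0)}\longrightarrow\frac{S(u)}{S(v)}.
\]
Take $\alpha_n=(s_n([b_n])-h_n(0))/S(1)$. Then $S_n-a_n\to S$ on $\R\setminus\{0\}$, and also at $0$ by \eqref{eq:order}. Hence $a_n\to0$ and $S_n\to S$.

Let $\Gamma_n$ be the Green function of $d^2/da^2$ on $(S_n(u),S_n(v))$. For bounded continuous $f$,
\begin{equation}\label{eq:occ}
\E\int_0^{\zeta_n}f(U^{(n)}_t)\,dt=\int\Gamma_n(a_n,a)f(a)\,m^{(n)}(da).
\end{equation}
There is a constant $C'$, depending on $u$ and $v$, such that $\Gamma_n(a',a)\le C'\Gamma_n(a_n,a)$ for all $a,a'$ and large $n$. The Markov property then gives $\E[\zeta_n^2]\le2C'\E[\zeta_n]^2$. Since $(\zeta_n)$ is tight, the Paley--Zygmund inequality shows that $\E[\zeta_n]$ is bounded, and hence so is $\E[\zeta_n^2]$.

The left side of \eqref{eq:occ} therefore converges to the same quantity for $S(Z)$. As $\Gamma_n(a_n,\cdot)$ converges uniformly to a function which is positive on $(S(u),S(v))$, we get $m^{(n)}\to m^{(\infty)}$ vaguely on this interval. Since $u$ and $v$ are arbitrary, \eqref{eq:C} holds.

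\subsection{The local limit theorem}

Apply \eqref{eq:h} to $s_n$ along the multiples of $K$. By the Cauchy--Schwarz inequality,
\[
b_n^2\preceq\pi_n([0,b_n])\,s_n([2b_n])
\]
for large $n$. By \eqref{eq:C}, the ratio $b_n^2/n$ is therefore bounded. Thus $n^{-1}\max_{k\le2n}|X^{(n)}_k|$ tends to $0$ in probability, and in mean by {\bf H1}. By \eqref{eq:B2}, it suffices to prove \eqref{eq:Cloc} with $Y^{(n)}_n$ in place of $X^{(n)}_n$.

Let $a$ be a possible value of $U^{(n)}_0$. Let $q$ be the density of $U^{(n)}_1$ given $U_0^{(n)}=a$, taken with respect to $m^{(n)}$ and interpolated linearly. The spectral theorem and the inequality $\lambda e^{-2\lambda}\le e^{-\lambda}$ give $\int(q')^2\le q(a)$. Hence
\[
|q(b)-q(b')|^2\le q(a)\,|b-b'|.
\]
Since $\int q\,dm^{(n)}=1$, it follows that
\[
q(a)\le\frac1{m^{(n)}([a-1,a+1])}+\sqrt{q(a)}.
\]
So $q(a)$ is bounded in $n$. The densities of $U^{(n)}_1$ are thus locally bounded and equicontinuous. By weak convergence, and because $m^{(\infty)}$ has full support, they converge locally uniformly to $g\circ S^{-1}$. This gives \eqref{eq:Cloc}.\qed

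\subsection{The centered case}\label{sec:centered}

Suppose that each $\mu_x$ is centered, with variance $\sigma^2(x)$. The function $x\mapsto x$ is harmonic, and its flux $j$ is nonzero by Lemma \ref{lem:liouville}(a). For this function, $\Phi_a$ increases from $0$ to $j$. So $j>0$, and $\pi\preceq j$ by ($\Phi$3). Conversely, $j\preceq\pi$ by \eqref{eq:flux}.

Normalize $\pi$ so that $j=1/2$. By Lemma \ref{lem:liouville}(c), $h(x)-2x$ is constant, and by \eqref{eq:order}, $s(x)-2x$ is bounded. Integrating the identity $\sum_y\pi(y)\Delta(h-a)^+(y)=1$ with respect to $a$, we find
\[
\sum_{y=x}^{x+N}\pi(y)\,\sigma^2(y)=N+O(1).
\]
By Theorem \ref{thC}, $X_{[nt]}/\sqrt n$ has a skew Brownian limit, in the sense of subsection 1.2, if and only if the Ces\`aro means of $\pi$ converge at $+\infty$ and at $-\infty$. Their limits are then $\sigma_+^{-2}$ and $\sigma_-^{-2}$, and
\[
\gamma=\frac{\sigma_-}{\sigma_-+\sigma_+}.
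\]
For an oscillating walk, the summation formula above shows that these limits exist, and that $\sigma_-^2$ and $\sigma_+^2$ are the variances of the two jump laws. For bounded jumps, this recovers the invariance principle of \cite{PV}.

\begin{thebibliography}{99}\small
\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BG1} E. Bolthausen, I. Goldsheid, Recurrence and transience of random walks in random environments on a strip, \emph{Comm. Math. Phys.} 214 (2000).
\bibitem{BG2} E. Bolthausen, I. Goldsheid, Lingering random walks in random environment on a strip, \emph{Comm. Math. Phys.} 278 (2008).
\bibitem{Br} J. Br\'emont, One-dimensional finite range random walk in random medium and invariant measure equation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).
\bibitem{CW} R. V. Chacon, J. B. Walsh, One-dimensional potential embedding, \emph{S\'eminaire de Probabilit\'es X}, Springer, 1976.
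\bibitem{DG1} D. Dolgopyat, I. Goldsheid, Limit theorems for random walks on a strip in subdiffusive regime, \emph{Nonlinearity} 26 (2013).
\bibitem{DG2} D. Dolgopyat, I. Goldsheid, Local limit theorems for random walks in a random environment on a strip, arXiv:1910.12961.
\bibitem{DG3} D. Dolgopyat, I. Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.
\bibitem{EPW} A. Elvey Price, M. Peign\'e, V. Wachtel, Local limit theorem for the Kemperman's oscillating walk, arXiv:2611.30318.
\bibitem{HS} J. M. Harrison, L. A. Shepp, On skew Brownian motion, \emph{Ann. Probab.} 9 (1981).
\bibitem{IM} K. It\^o, H. P. McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.
\bibitem{Kei} J. Keilson, \emph{Markov Chain Models: Rarity and Exponentiality}, Springer, 1979.
\bibitem{Kem} J. H. B. Kemperman, The oscillating random walk, \emph{Stochastic Process. Appl.} 2 (1974).
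\bibitem{Key} E. S. Key, Recurrence and transience criteria for random walk in a random environment, \emph{Ann. Probab.} 12 (1984).
\bibitem{PP} I. Pavlyukevich, A. Pilipenko, Walsh's Brownian motion and Donsker scaling limits of perturbed random walks, arXiv:2310.10809.
\bibitem{PPV} M. Peign\'e, C. Pham, T. D. Vo, A local limit theorem for lattice oscillating random walks, arXiv:2509.15647.
\bibitem{PV} M. Peign\'e, T. D. Vo, A functional limit theorem for lattice oscillating random walk, arXiv:2309.05329.
\bibitem{Sk} A. V. Skorokhod, \emph{Studies in the Theory of Random Processes}, Addison-Wesley, 1965.
\bibitem{St} C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, \emph{Illinois J. Math.} 7 (1963).
\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991).
\end{thebibliography}
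\end{document}
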